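\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\def\lchi{\mathop{\ell\chi}\nolimits}
\def\RR{{\mathbb R}}

\begin{document}

\title{Highly chromatic graphs with locally small chromatic number: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  Bogdanov proved that there are graphs on $((2rc+1)^n-1)/(2r)$ vertices which need $n(c-1)+1$ colors although all their balls of radius $r$ are $c$-colorable. We give a short proof of this theorem, with the number of vertices reduced to $nc(rc+1)^{n-1}$. The vertices of our graph are words of length $n$, and they label the cells of a covering of a sphere in such a way that cells containing antipodal points have adjacent labels. The only outside result used is the Borsuk--Ulam theorem.
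\end{abstract}

\section{Introduction}

All graphs in this note are finite and simple. We write $\chi(G)$ for the chromatic number of a graph~$G$, and $[k]$ for the set $\{1,\dots,k\}$.

\begin{Def}
  A {\em ball} of radius $r$ in $G$ is the subgraph induced by the vertices at distance at most $r$ from a given vertex. Following~\cite{bogd}, we denote by $\lchi_r(G)$ the largest chromatic number of such a ball.
\end{Def}

Graphs of large girth and large chromatic number~\cite{erdos} show that a bound on $\lchi_r(G)$ alone does not bound $\chi(G)$. It does so if $G$ has few vertices. Kierstead, Szemer\'edi, and Trotter~\cite{kst}, settling a conjecture of Erd\H os, proved that a graph $G$ with $\lchi_r(G)\leq c$ and at most $\lfloor r/(2n)\rfloor^n$ vertices can be colored with $n(c-1)+1$ colors. They asked whether their result is sharp. Examples were available for $n=2$ and for $c=2$ (see~\cite{kst} and the work of Stiebitz~\cite{stie} on generalized Mycielski graphs). Bogdanov showed that the order of growth in $r$ is correct in all cases.

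\begin{Theorem}[{Bogdanov \cite[Theorem 1.2]{bogd}}]
  \label{th-main}
  Let $c\geq 3$, $r\geq 1$, and $n\geq 1$ be integers. Some graph $G$ with exactly $\bigl((2rc+1)^n-1\bigr)/(2r)$ vertices satisfies $\lchi_r(G)\leq c$ and $\chi(G)\geq n(c-1)+1$.
\end{Theorem}

This theorem has since been used to prove lower bounds for distributed coloring~\cite{quantum}. For the opposite regime, in which $r$ is fixed and the chromatic number grows, see~\cite{alon,bogd2}.

The proof in~\cite{bogd} is the only one we know of that covers all $n$ and $c$. It builds $G$ by iterating a layered join of graphs, determines the homotopy type of the neighborhood complex of this join by means of the nerve lemma, and then applies Lov\'asz's connectivity bound~\cite{lovasz}, which in turn rests on the Borsuk--Ulam theorem. For $c=2$, M\"uller and Stehl\'ik~\cite{ms} gave a discrete proof of Stiebitz's result and showed that this result is equivalent to the Borsuk--Ulam theorem.

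Here we apply the Borsuk--Ulam theorem directly, to a graph defined in one step. No induction, simplicial complexes, or homotopy equivalences are needed, and the graph is smaller.

\begin{Theorem}
  \label{th-new}
  Let $c\geq 2$, $r\geq 1$, and $n\geq 1$ be integers. Some graph $G$ with exactly $nc(rc+1)^{n-1}$ vertices satisfies $\lchi_r(G)\leq c$ and $\chi(G)\geq n(c-1)+1$.
\end{Theorem}

The two vertex counts agree for $n\leq 2$. For $n\geq 3$ the second one is smaller, by a factor which tends to $2^{n-1}/n$ as $r\to\infty$.

Several ingredients are borrowed. The layers in our graph, and the coloring of a ball by projection to one factor, come from~\cite{bogd}; for $n\leq 2$ the graph itself is Bogdanov's. Turning a proper coloring into a covering of a sphere is the method behind the Borsuk graphs of Erd\H os and Hajnal~\cite{eh} and B\'ar\'any's proof~\cite{barany} of Kneser's conjecture; see also Simonyi and Tardos~\cite{st}. Our contribution is the choice of the graph and of the covering.

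Section~\ref{sec-top} states the topological result we need. The graph is defined in Section~\ref{sec-constr}, its local and global chromatic numbers are estimated in Section~\ref{sec-prop}, and both theorems are deduced in Section~\ref{sec-proof}.

\section{Topological background}
\label{sec-top}

We use the Borsuk--Ulam theorem in its covering form, due to Lyusternik and Shnirel'man; see \cite[Theorem 2.1.1]{mat}.

\begin{Theorem}
  \label{th-ls}
  Let $S$ be a sphere of positive radius centered at the origin of a real normed space of dimension $d\geq 1$. If $S$ is covered by $k$ closed sets, none of which contains a pair of points $x,-x$, then $k\geq d+1$.
\end{Theorem}

The theorem is usually stated for the Euclidean unit sphere. The choice of norm does not matter, since radial projection onto that sphere is a homeomorphism commuting with $x\mapsto -x$.

\section{The main construction}
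\label{sec-constr}

Fix $c\geq 2$, $r\geq 1$, and $n\geq 1$. A {\em symbol} is either $0$ or a pair $(h,a)$ with $h\in[r+1]$ and $a\in[c]$. The symbol $(h,a)$ has {\em height} $h$ and carries the {\em letter} $a$; the symbol $0$ has height $0$ and carries no letter. Two symbols are {\em compatible} if their heights differ by at most $1$ and they do not carry the same letter. In particular, $0$ is the only symbol compatible with itself.

\begin{Def}
  The vertices of the graph $G=(V,E)$ are the words $v=(v_1,\dots,v_n)$ of symbols in which exactly one position has height $r+1$. Words $u$ and $v$ are adjacent if $u_i$ and $v_i$ are compatible for every $i\in[n]$.
\end{Def}

Each vertex contains a nonzero symbol, so $G$ has no loops. A vertex is specified by its position of height $r+1$, the letter there, and one of $rc+1$ symbols in each remaining position. Hence
\begin{equation}
  |V|=nc(rc+1)^{n-1}.
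  \label{eq-count}
\end{equation}

\section{The properties of the construction}
\label{sec-prop}

We begin with the balls.

\begin{Lemma}
  \label{lem-local}
  $\lchi_r(G)\leq c$.
\end{Lemma}

\begin{proof}
  Take a vertex $v$, and let $v_i$ be its symbol of height $r+1$. Along an edge, the height in position $i$ changes by at most $1$. So every vertex within distance $r$ of $v$ has positive height, and thus a letter, in position $i$. Adjacent vertices have different letters there, so these letters form a proper $c$-coloring of the ball.
\end{proof}

For the whole graph, we read a vector with zero coordinate sum as a symbol: its length gives the height, and the place of its largest coordinate gives the letter.

\begin{Lemma}
  \label{lem-global}
  $\chi(G)\geq n(c-1)+1$.
\end{Lemma}

\begin{proof}
  Let $W=\{y\in\RR^c\colon y_1+\dots+y_c=0\}$, with the Euclidean norm $|\cdot|$. Assign to each symbol a closed subset of $W$ by
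  $$
    F(0)=\{y\in W\colon |y|\leq 1\},\qquad
    F(h,a)=\bigl\{y\in W\colon h\leq |y|\leq h+1,\ \ y_a=\max\nolimits_b y_b\bigr\}.
  $$
  We claim that
  \begin{equation}
    \text{if $y\in F(p)$ and $-y\in F(q)$, then $p$ and $q$ are compatible.}
    \label{eq-comp}
  \end{equation}
  Indeed, both heights lie in the interval $[\,|y|-1,\,|y|\,]$, so they differ by at most $1$. If $p$ and $q$ carried the same letter $a$, then $y_a$ would be both the largest and the smallest coordinate of $y$. As the coordinates sum to zero, this would give $y=0$, whereas $|y|\geq 1$ because $p$ has positive height.

  The space $W^n$ has dimension $n(c-1)$. In it, consider the sphere
  $$
    S=\bigl\{x=(x^1,\dots,x^n)\in W^n\colon \max\nolimits_i|x^i|=r+1\bigr\}
  $$
  of the norm $\max_i|x^i|$, and for each vertex $v$ the closed {\em cell}
  $$
    C(v)=S\cap\bigl(F(v_1)\times\dots\times F(v_n)\bigr).
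  $$
  The cells cover $S$. To see this, take $x\in S$ and choose one index $i$ with $|x^i|=r+1$. Then $x^i\in F(v_i)$ for some symbol $v_i$ of height $r+1$. For each $j\neq i$ we have $|x^j|\leq r+1$, so $x^j\in F(v_j)$ for some symbol $v_j$ of height at most $r$. The resulting word $v$ is a vertex, and $x\in C(v)$.

  Now take a proper coloring of $G$ with $k$ colors, and for each color form the union of the cells of its vertices. These $k$ closed sets cover $S$. None of them contains a pair $x,-x$: if $x\in C(u)$ and $-x\in C(v)$, then $u$ and $v$ are adjacent by~\eqref{eq-comp}, so their colors differ. Theorem~\ref{th-ls} gives $k\geq n(c-1)+1$.
\end{proof}

\begin{Remark}
  Equality holds in Lemma~\ref{lem-global}, by the familiar device of sharing one color among $n$ palettes (cf.~\cite{kst,quantum}). If a vertex carries a letter $a\neq c$ in some position $i$, color it with one such pair $(i,a)$; give all remaining vertices one extra color. Vertices colored $(i,a)$ are pairwise nonadjacent. Two adjacent vertices carry different letters in the position where the first has height $r+1$, so they cannot both get the extra color.
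\end{Remark}

\section{Proof of Theorems~\ref{th-main} and~\ref{th-new}}
\label{sec-proof}

Theorem~\ref{th-new} follows from~\eqref{eq-count} and Lemmas~\ref{lem-local} and~\ref{lem-global}.

To obtain Theorem~\ref{th-main}, put $s=rc$ and $t=rc+1$. By the binomial theorem,
$$
  \frac{(2rc+1)^n-1}{2r}=\frac{(t+s)^n-(t-s)^n}{2r}
  =\frac1r\sum_{j\text{ odd}}\binom nj s^jt^{n-j}
  \geq \frac{nst^{n-1}}{r}=|V|.
$$
The left-hand side is an integer, so we can reach exactly this number of vertices by adding isolated vertices to $G$. This changes neither $\lchi_r(G)$ nor $\chi(G)$.
\qed

\end{document}
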